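# A short proof of the Eldan–Nazarov–Peres spectral balancing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eldan, Nazarov and Peres proved that if $k<d$ and $\ell(k-1)<d$, then any $\ell$ positive definite $d\times d$ matrices can be transformed by one congruence so that each has trace greater than $k$ times its largest eigenvalue. We give a half-page proof that uses only the spectral theorem, a dimension count and compactness. The same argument allows a different threshold for each matrix and gives explicit bounds.

## 1. Introduction

All matrices are real. For a symmetric matrix $X$, let $\lambda_1(X)\ge\dots\ge\lambda_d(X)$ be its eigenvalues. For symmetric $X$ and $Y$, we write $X\succeq Y$ if $X-Y$ is positive semidefinite.

**Theorem 1** (Eldan, Nazarov and Peres [1, Theorem 1]). *Let $k,d,\ell$ be positive integers with $k<d$ and $\ell(k-1)\le d-1$. Let $M_1,\dots,M_\ell$ be symmetric positive definite $d\times d$ matrices. Then there is an invertible matrix $A$ such that*
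$$
\frac{\lambda_1(A^TM_iA)}{\operatorname{Tr}(A^TM_iA)}<\frac1k\qquad\text{for all } 1\le i\le \ell .
$$

For $k\ge2$, the condition on $\ell$ is the condition $\ell\le\lfloor (d-1)/(k-1)\rfloor$ of [1], where it is shown to be sharp.

**Previous work.** The question comes from Peres, Popov and Sousi [2], who showed that the conclusion with $k=2$ is a transience criterion for self-interacting random walks. They proved the case $k=2$ for two $3\times3$ matrices and for $d-1$ commuting matrices.

To my knowledge, the only previous proof of the general theorem is that of [1]. It minimizes the largest of the $\ell$ ratios over matrices $A$ of norm one whose consecutive singular values differ by a factor of at most $R$. If the minimizer is an interior point, a short perturbation argument finishes the proof. Most of the work concerns a minimizer on the boundary, where the perturbation may leave the domain. That case requires:

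- first-order expansions of all the eigenvalues, including repeated ones;
- a criterion for a perturbation to stay in the domain;
- a change of variables and estimates that are uniform in $R$;
- a choice of $R$ for which some admissible direction is close to an improving one.

**What is new.** The proof below needs none of these four steps, because it has no boundary case. It rests on two changes.

1. We work with $P=AA^T$ on the domain $\{P\succeq I\}$. The perturbation is $P\mapsto P+tvv^T$ with $t>0$, and it never leaves this domain.
2. We replace the ratio $\lambda_1/\operatorname{Tr}$ by the difference $k\lambda_1-\operatorname{Tr}$. The perturbation then gains at least $t$, whatever $P$ is. This pays for a penalty on $\operatorname{Tr}P$, and the penalty guarantees that a minimizer exists.

We keep from [2] and [1] the idea of perturbing a minimizer in a direction orthogonal to the top eigenspaces. Adding a penalty to obtain a minimizer is a standard device, in the spirit of Ekeland's variational principle [3]. No result from these papers is used.

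Section 2 contains the whole proof. Section 3 is a supplement that strengthens the theorem.

## 2. Proof of Theorem 1

Multiplying the $M_i$ by positive constants, we may assume that $M_i\succeq I$. Let $B_i=M_i^{1/2}$. For $P\succeq I$, put
$$
g_i(P)=k\,\lambda_1(B_iPB_i)-\operatorname{Tr}(B_iPB_i),\qquad g(P)=\max_i g_i(P).
$$
If $A=P^{1/2}$, then $A^TM_iA=(B_iA)^T(B_iA)$ and $B_iPB_i=(B_iA)(B_iA)^T$ have the same eigenvalues. So it suffices to find $P\succeq I$ with $g(P)<0$. Suppose instead that $g\ge0$ on the closed set $\{P\succeq I\}$.

**Step 1: a minimizer.** On this set the continuous function
$$
F(P)=\operatorname{Tr}P+2g(P)
$$
satisfies $F(P)\ge\operatorname{Tr}P\ge\|P\|$, so it attains its minimum. Fix a minimizer $P$. Call $i$ *active* if $g_i(P)=g(P)$, and let $E_i$ be the eigenspace of $B_iPB_i$ for its largest eigenvalue.

**Step 2: a dimension count.** The matrix $B_iPB_i$ has $d>k$ positive eigenvalues. If $k$ of them equal the largest, then $g_i(P)<0$. Hence $\dim E_i\le k-1$ for every active $i$, and since $\ell(k-1)<d$,
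$$
\sum_{i\text{ active}}\dim E_i<d. \tag{1}
$$

**Step 3: a rank-one perturbation.** By (1), some unit vector $v$ is orthogonal to $B_iE_i$ for every active $i$. For $t\ge 0$, let $P_t=P+tvv^T\succeq I$.

Fix an active $i$ and put $w=B_iv$. Then $w\perp E_i$, $\;|w|^2=v^TM_iv\ge1$, and
$$
B_iP_tB_i=B_iPB_i+t\,ww^T .
$$
This symmetric matrix agrees with $B_iPB_i$ on $E_i$, and therefore preserves $E_i^\perp$. Its eigenvalues on $E_i^\perp$ are strictly less than $\lambda_1(B_iPB_i)$ at $t=0$, hence also for small $t$. So for small $t$ its largest eigenvalue is unchanged, while its trace has grown by $t|w|^2\ge t$. Thus $g_i(P_t)\le g(P)-t$.

For inactive $i$, the same inequality holds for small $t$ by continuity, because $g_i(P)<g(P)$. Hence
$$
g(P_t)\le g(P)-t\qquad\text{for all sufficiently small } t>0. \tag{2}
$$

Since $\operatorname{Tr}P_t=\operatorname{Tr}P+t$, we get $F(P_t)\le F(P)+t-2t<F(P)$. This contradicts the choice of $P$. $\blacksquare$

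## 3. Supplement: unequal thresholds and explicit bounds

The same perturbation controls both the condition number of $A$ and the margin in the inequality. The following statement does not appear in [1].

**Theorem 2.** *Let $k_1,\dots,k_\ell\in\{1,\dots,d-1\}$ satisfy $\sum_i(k_i-1)<d$. Let $M_1,\dots,M_\ell$ be symmetric positive definite $d\times d$ matrices. Put*
$$
k=\max_i k_i,\qquad \kappa=\max_i\frac{\lambda_1(M_i)}{\lambda_d(M_i)},\qquad \varepsilon=\frac1{\kappa(1+k\kappa)} .
$$
*Then there is a symmetric matrix $A$ with $I\preceq A^2\preceq(1+k\kappa)I$ such that*
$$
\operatorname{Tr}(A^TM_iA)\ge(k_i+\varepsilon)\,\lambda_1(A^TM_iA)\qquad\text{for all } i .
$$

*Proof.* Scale so that $I\preceq M_i\preceq\kappa I$. Use the notation of Section 2, but now with
$$
g_i(P)=(k_i+\varepsilon)\lambda_1(B_iPB_i)-\operatorname{Tr}(B_iPB_i).
$$
The deduction of (2) from (1) in Step 3 used neither the coefficient of $\lambda_1$ nor the minimality of $P$, so it remains valid.

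We have $g_i(I)\le(k_i+\varepsilon-1)\lambda_1(M_i)\le k\kappa$. So the compact set
$$
S=\bigl\{P\succeq I:\ \operatorname{Tr}(P-I)+\max(g(P),0)\le k\kappa\bigr\}
$$
contains $I$. Choose $P\in S$ of maximal trace. Then $I\preceq P\preceq(1+k\kappa)I$, and therefore $I\preceq B_iPB_i\preceq\varepsilon^{-1}I$. It suffices to show that $g(P)\le0$, for then $A=P^{1/2}$ works.

Suppose that $g(P)>0$. If $\dim E_i\ge k_i$, then since $d>k_i$,
$$
\operatorname{Tr}(B_iPB_i)\ge k_i\lambda_1(B_iPB_i)+1\ge(k_i+\varepsilon)\lambda_1(B_iPB_i),
$$
so $i$ is not active. Hence (1) holds, and so does (2). For small $t>0$ we then have $\max(g(P_t),0)\le g(P)-t$ and $\operatorname{Tr}P_t=\operatorname{Tr}P+t$. Thus $P_t$ lies in $S$ and has larger trace than $P$, a contradiction. $\blacksquare$

**Sharpness.** The example of [1, Section 2.1] adapts to show that the condition $\sum_i(k_i-1)<d$ cannot be weakened. Suppose it fails, and cover $\{1,\dots,d\}$ by sets $J_i$ with $|J_i|\le k_i-1$. Let $M_i$ be diagonal, with entries $1$ on $J_i$ and $1/d$ elsewhere.

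Let $A\ne0$ have rows $a_1^T,\dots,a_d^T$, scaled so that a longest row has length $1$. Choose $i$ so that $J_i$ contains the index of that row. Then
$$
A^TM_iA=\sum_j (M_i)_{jj}\,a_ja_j^T
$$
has largest eigenvalue at least $1$ and trace at most $k_i-1+(d-1)/d<k_i$.
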